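# Gradient estimates for the Lamé system with stiff inclusions, uniform in all four Lamé constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the largest displacement gradient in an elastic body with two nearly touching convex inclusions, in every dimension $d\ge3$. The distance and the four Lamé constants vary independently. We require only that the shear modulus of the inclusions be at least that of the matrix, and we show that this requirement cannot be dropped.

## 1. Introduction and main results

This paper concerns the gradient of the displacement between two elastic inclusions at a small distance $\epsilon$. The problem goes back to the computations of Babuška, Andersson, Smith and Levin [4] on damage in composites. At fixed ellipticity the gradient is bounded independently of $\epsilon$, by Li and Vogelius [20] for equations and Li and Nirenberg [19] for systems. For rigid inclusions in a fixed compressible matrix, Bao, Li and Li [6] proved the bound $(\epsilon|\ln\epsilon|)^{-1}$ for $d=3$ and $\epsilon^{-1}$ for $d\ge4$. See [5] for $d=2$, [15,16] for lower bounds and asymptotics, and [17,24] for rigid particles in Stokes flow.

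Li and Vogelius asked how their bound depends on the ellipticity. For the conductivity equation this was answered for two disks in [2,11], and for two balls in $\mathbb R^3$ by Gong and Li [14]. For elasticity the closest work is that of Li and Zhang [18], who fix the matrix and treat two disks at finite stiffness. For $d=3$ they recover the rigid bound in the interior of the gap when both the shear and the bulk contrast are at least of order $\epsilon^{-3/2}$. We allow every shear contrast $k\ge1$ and arbitrary bulk moduli in both phases.

Let $\Omega\subset\mathbb R^d$, $d\geq3$, be a bounded domain with $C^2$ boundary. Let $D_1,D_2\Subset\Omega$ be convex domains with $C^{2,\gamma}$ boundaries, $0<\gamma<1$, at distance $\epsilon\in(0,1/2)$. Put $D=D_1\cup D_2$ and $\widetilde\Omega=\Omega\setminus\overline D$. A constant is *universal* if it depends only on $d,\gamma,\Omega$, an upper bound for the $C^{2,\gamma}$ norms of $\partial D_i$, and positive lower bounds for their principal curvatures and for $\operatorname{dist}(D,\partial\Omega)$. It never depends on $\epsilon$ or on a Lamé constant.

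Let $\mathbb C$ be the isotropic elasticity tensor with Lamé constants $(\lambda,\mu)$ in $\widetilde\Omega$ and $(\lambda_1,\mu_1)$ in $D$. With $e(u)=\frac12(\nabla u+\nabla u^T)$, let $u\in H^1(\Omega;\mathbb R^d)$ solve
$$\operatorname{div}(\mathbb Ce(u))=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega.\tag{1.1}$$
We assume
$$\mu_1\ge\mu>0,\qquad d\lambda+2\mu>0,\qquad d\lambda_1+2\mu_1>0,\tag{1.2}$$
and set
$$k=\frac{\mu_1}\mu,\qquad\Lambda=\frac{\lambda+2\mu}\mu,\qquad\tau=\epsilon+k^{-2},\qquad M=\min\{k,\ \Lambda\epsilon^{-1/2},\ \epsilon^{-3/2}\}.$$

**Theorem 1.1.** *Let $d=3$ and assume (1.2). Then, with $C$ universal,*
$$\|\nabla u\|_{L^\infty(\Omega)}\le\frac{C}{\tau\ln(2+\tau^{-1})}\|\varphi\|_{C^2(\partial\Omega)}.$$

**Remark 1.1.** As $\mu_1$ and $3\lambda_1+2\mu_1$ tend to infinity, $u$ converges in $H^1$ to the rigid solution [5, Appendix]. So Theorem 1.1 contains the main theorem of [6], under the same geometric hypotheses and with a constant independent of $\lambda$ and $\mu$. It also shows that neither bulk modulus affects the rate. Either material may be nearly incompressible, and the inclusions may be stiff in shear but arbitrarily soft in compression.

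In higher dimensions a second term appears.

**Theorem 1.2.** *Let $d\ge4$ and assume (1.2). Then, with $C$ universal,*
$$\|\nabla u\|_{L^\infty(\Omega)}\le C\|\varphi\|_{C^2(\partial\Omega)}\begin{cases}\tau^{-1},&d=4,\\ \tau^{-1}+M/\ln(2+\tau^{-1}),&d=5,\\ \tau^{-1}+M,&d\ge6.\end{cases}$$

**Remark 1.2.** For bounded $\Lambda$ the term $M$ is negligible. For $\Lambda\to\infty$ and $d\ge6$, the rate is successively $\epsilon^{-3/2}$, $k$, $\epsilon^{-1}$ and $k^2$ as $\epsilon$ decreases through $k^{-2/3}$, $k^{-1}$ and $k^{-2}$.

**Theorem 1.3.** *Theorems 1.1 and 1.2 are optimal. For every configuration as above and all constants satisfying (1.2), there is $\varphi\neq0$ for which the reverse inequality holds, with a positive universal constant.*

The bound of Theorem 1.1 does not extend to all pairs of materials.

**Proposition 1.4.** *Let $d=3$, $\Omega=B_4$, $\lambda=0$, $\mu=1/2$, and let $D_1,D_2$ be the unit balls centered at $\pm(1+\epsilon/2)e_3$. For small $\epsilon$, the supremum of $\|\nabla u\|_{L^\infty}$ over $\|\varphi\|_{C^2}\le1$, $\mu_1>0$ and $3\lambda_1+2\mu_1>0$ is at least $\epsilon^{-3/2}|\ln\epsilon|^{-C}$.*

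We do not determine the sharp rate for $\mu_1<\mu$, and we do not estimate the pressure pointwise.

The decomposition of $u$ and the use of auxiliary fields follow [6], with divergence corrections in the spirit of [17]. We also use the compactness method of Avellaneda and Lin [3] and the successive approximations of Caffarelli [8] and Wang [23]. The lengths $k^{-1}$ and $k^{-1/3}$ are suggested by the formal analyses in [7] and [10]. Lower bounds through a dual field and unique continuation appear, for cavities, in [18].

Section 2 reduces Theorems 1.1 and 1.2 to three propositions, which are proved in Sections 3–5. Section 6 contains the lower bounds, and Section 7 the standard lemmas.

## 2. Outline of the proof of Theorems 1.1 and 1.2

### 2.1. Notation

The symbols $\lesssim$, $\simeq$, $O(\cdot)$, $C$ and $c$ involve universal constants. We normalize $\|\varphi\|_{C^2}=1$ and divide (1.1) by $\mu$. From now on $(\mu,\kappa)$ denotes the piecewise constant pair of shear and bulk moduli, equal to $(1,\kappa_0)$ in $\widetilde\Omega$ and $(k,\kappa_1)$ in $D$. Thus $\Lambda=\kappa_0+2-2/d$. Put
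$$e^\circ(v)=e(v)-\tfrac1d(\operatorname{div}v)I,\qquad\mathcal Dv=(\sqrt{2\mu}\,e^\circ(v),\sqrt\kappa\operatorname{div}v),\qquad\mathcal B(v,\phi)=\int\mathcal Dv\cdot\mathcal D\phi.$$
We say that $v$ *solves with source* $F$ in $O$ if $\int(\mathcal Dv+F)\cdot\mathcal D\phi=0$ for all $\phi\in H^1_0(O)$. If $F=0$, we call $v$ a *solution*. The kernel $\mathcal K$ of $e^\circ$ is spanned by the rigid motions, $x$, and the fields $2(a\cdot x)x-|x|^2a$.

Place the closest points of the inclusions at $(0',\pm\epsilon/2)$. For a small universal $R$, the facing boundaries are graphs $x_d=h_1(x')$ and $x_d=h_2(x')$ over $|x'|<4R$. Let $\Sigma$ be the layer between them, and put
$$\delta=h_1-h_2\simeq\epsilon+|x'|^2,\qquad\varrho=\sqrt\delta,\qquad\bar h=\tfrac12(h_1+h_2),\qquad\eta=(x_d-h_2)/\delta.$$
Let $Q_r=\{|x'|<r,\ |x_d|<r\}$ and
$$\|v\|_{Q_r}^2=\int_{Q_r}\mu\big(|\nabla v|^2+|x|^{-2}|v|^2\big)+\kappa(\operatorname{div}v)^2.$$
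For $r\geq\sqrt\epsilon$, Hardy's inequality allows us to replace $|x|^{-2}$ by $r^{-2}$. Lemma 7.1(a), applied to $Q_r$ and to $Q_r\cap D_i$, gives
$$\|\phi\|_{Q_r}\lesssim\|\mathcal D\phi\|_{L^2}\qquad\text{for }\phi\in H^1_0(Q_r).\tag{2.1}$$

Write $v^\pm$ for the traces on the upper and lower faces of $\Sigma$, $[v]=v^+-v^-$ and $\bar v=\frac12(v^++v^-)$. Then
$$\int_{h_2}^{h_1}\operatorname{div}v\,dx_d=G_v+\operatorname{div}'q_v,\tag{2.2}$$
where
$$G_v=[v_d]-[v']\cdot\nabla\bar h+\delta\operatorname{div}'\bar v',\qquad q_v=\int_{h_2}^{h_1}v'\,dx_d-\delta\bar v'.$$

Three lengths govern the problem. Put $m_0=\min\{\Lambda,k^{2/3}\}$, $m=\min\{m_0,\epsilon^{-1}\}$ and
$$\ell_0=\max\{\sqrt\epsilon,1/k\},\qquad\ell_1=\max\{\sqrt\epsilon,m/k\},\qquad\ell_2=m^{-1/2}.$$
Then $\ell_0\le\ell_1\le\ell_2$, $\ell_1\le\min\{\ell_0^{1/3},m\ell_0\}$, $\ell_0^2\simeq\tau$ and $M=m/\ell_1$. If $\ell_1<\ell_2$, then $m=\Lambda$. For $r\gtrsim\ell_1$ we have $\min\{\Lambda,r^{-2}\}\simeq(r+\ell_2)^{-2}$. Sums over $r$ or $s$ are dyadic, with radii at most $R$.

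### 2.2. Auxiliary fields

Given smooth fields $g_1,g_2$, we define their *lift* $U$. Set $U=g_i$ in $D_i$, which determines $G=G_U$. In $\Sigma$ set
$$U'=\eta\,U'^++(1-\eta)U'^-+6\eta(1-\eta)\frac q\delta,\qquad q=-\frac{\Lambda\delta}{1+\Lambda\delta}\,x'\int_0^1G(sx')s^{d-2}\,ds.$$
Obtain $U_d$ by integrating $\operatorname{div}U=(G+\operatorname{div}'q)/\delta$ upward from the lower face. By (2.2), $U$ is continuous at the upper face.

Write $g=O_*(\varrho^a)$ if the scale invariant $C^{1,\gamma}$ norm of $g$ on each ball $B'_{c\varrho(x')}(x')$ is $O(\varrho^a)$. Suppose that, for some $a,b\in[0,2]$,
$$\nabla U^-=O_*(1),\qquad[U']=O_*(\varrho^b),\qquad\nabla[U']=O_*(\varrho^{b-1}),\qquad G=O_*(\varrho^a).$$
The field $x'\int_0^1G(sx')s^{d-2}ds$ has divergence $G$. It is $O_*(\varrho^{a+1})$, because $s\varrho(x')\lesssim\varrho(sx')\lesssim\varrho(x')$. Hence
$$\begin{gathered}U-U^-\text{ is cubic in }\eta,\text{ with coefficients }O_*\big(\varrho^b+\varrho^a+\varrho^{a+1}\min\{\Lambda,\varrho^{-2}\}\big),\\ \operatorname{div}U=O_*\big(\varrho^{a-2}(1+\Lambda\delta)^{-1}\big).\end{gathered}\tag{2.3}$$
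In particular $\int_\Sigma|\operatorname{div}U|\lesssim\Lambda^{-1/2}$. Suppose we are given Lipschitz data on $\partial\Omega$ with flux $\sum_i\int_{D_i}\operatorname{div}g_i$. Lemma 7.1(b) then extends $U$ to $\widetilde\Omega\setminus Q_{2R}$ with these data, bounded $H^1$ norm, and constant divergence $O(\Lambda^{-1/2})$.

We first remove a constant pressure. Choose $p_0$ with $p_0\int_\Omega\kappa^{-1}=\int_{\partial\Omega}\varphi\cdot n$, so that $|p_0|/\kappa\lesssim1$. Replace $u$ by $u-p_0x/(d\kappa_0)$, and put
$$\theta=p_0/\kappa_1-p_0/\kappa_0,\qquad\Theta=(0,\sqrt{\kappa_1}\,\theta1_D),\qquad p=\kappa(\operatorname{div}u-\theta1_D).$$
Now $u$ solves with source $-\Theta$, and $\int_\Omega p/\kappa=0$. Comparison with the extended lift of $g_1=g_2=\theta x/d$ gives
$$\|u\|_{H^1(\Omega)}+\|\mathcal Du-\Theta\|_{L^2(\Omega)}\lesssim1.\tag{2.4}$$
If $\epsilon\geq c$, Lemma 7.1(b) in $\widetilde\Omega$ gives (2.4) directly, and Lemma 7.2 gives $|\nabla u|\lesssim1$. So we assume that $\epsilon$ is small. We also assume that $k$ is large, except where Proposition 2.3(ii) says otherwise. Thus $\ell_1\le R/100$.

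We use $2d-1$ rigid motions $\psi^\alpha$, which describe sliding, opening and tilting. In the table, $\Psi(s)=\sqrt{\ln(1+s)}$ if $d=3$, and $\Psi(s)=\min\{1,\sqrt s\}$ if $d\ge4$. The last row refers to the field $U^0$ of Section 2.3.

| $\alpha$ | $\psi^\alpha$ | $\ell^\alpha$ | $(a,b)$ | $f_\alpha(r)$ | $N_\alpha(r)$ |
|---|---|---|---|---|---|
| $1,\dots,d-1$ | $e_\alpha$ | $\ell_0$ | $(1,0)$ | $1$ | $\Psi(r/\ell_0)$ |
| $d$ | $e_d$ | $\ell_1$ | $(0,0)$ | $(r+\ell_2)^{-1}$ | $\sqrt m\,\Psi(r/\ell_1)$ |
| $d+j$, $1\le j<d$ | $x_je_d-x_de_j$ | $\ell_1$ | $(1,1)$ | $r(r+\ell_2)^{-1}$ | $\Psi(r/\ell_2)$ |
| $0$ | | | $(2,1)$ | $r$ | $\sqrt r$ |

Each $\psi^\alpha$ is the row divergence of a skew matrix $A^\alpha$. With $e_i\wedge e_j=e_i\otimes e_j-e_j\otimes e_i$, these are $x_d\,e_\alpha\wedge e_d$, $x_1\,e_d\wedge e_1$ and $\frac12(x_j^2+x_d^2)\,e_d\wedge e_j$. If $\ell^\alpha=\sqrt\epsilon$, take $g_1=\psi^\alpha$. Otherwise take the divergence-free field $g_1=\operatorname{div}(\zeta(x/\ell^\alpha)A^\alpha)$, where $\zeta=0$ in $B_1$ and $\zeta=1$ outside $B_2$.

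Let $U^\alpha\in H^1_0(\Omega)$ be the extended lift of $(g_1,0)$, and $F^\alpha=\mathcal DU^\alpha$. For $b\in\mathbb R^d$ write $U^b=\sum_{\alpha\le d}b_\alpha U^\alpha$. By (2.3), in $\Sigma$,
$$|\nabla U^\alpha|+\sqrt\Lambda\,|\operatorname{div}U^\alpha|\lesssim f_\alpha(\varrho)\varrho^{-2},\qquad|\nabla U^b|\lesssim|b|(\varrho^{-2}+M).\tag{2.5}$$
If there is a cutoff at $\ell=\ell^\alpha$, then $U^\alpha=0$ in $Q_{\ell/2}$. In $D$, the field $F^\alpha$ vanishes outside the cutoff zone, and there $|\nabla^iF^\alpha|\lesssim f_\alpha(\ell)\ell^{-3/2-i}$. Hence
$$\|F^\alpha\|_{L^2(Q_r\setminus Q_{r/2})}\lesssim f_\alpha(r)r^{(d-3)/2}\qquad(r\geq\ell_0),\tag{2.6}$$
and the same bound holds on $Q_{\ell_0}$ with $r=\ell_0$. Put $E_\alpha=\sum_{r\ge\ell^\alpha}f_\alpha(r)^2r^{d-3}$, and
$$L_i=1+\ln(1/\ell_i),\qquad L_{ij}=1+\ln(\ell_j/\ell_i).$$
For $d=3$ we have $E_1\simeq L_0$, $E_d\simeq mL_{12}$ and $E_{d+1}\simeq L_2$. For $d\geq4$ all $E_\alpha\simeq1$, except that $E_d\simeq\sqrt m$ if $d=4$ and $E_d\simeq L_2$ if $d=5$.

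### 2.3. The decomposition and the key estimates

Fix balls $B_i\subset D_i\setminus Q_{4R}$ of universal radius. Define $\mathcal P_iv\in\mathcal K$ by two conditions in $L^2(B_i)$: $\operatorname{div}(v-\mathcal P_iv)$ is orthogonal to affine functions, and $v-\mathcal P_iv$ is orthogonal to rigid motions. With $\psi=\mathcal P_1v-\mathcal P_2v$, define the functionals
$$X'=(X_1,\dots,X_{d-1})=\psi'(0),\qquad X_d=\psi_d(0),\qquad X''=(X_{d+1},\dots,X_{2d-1})=\nabla'\psi_d(0).$$
They are evaluated at $u$ unless stated otherwise.

Let $v^\alpha$ be the solution in $Q_R$ that equals $U^\alpha$ outside $Q_R$. Write
$$u=v^0+\sum_{\alpha\ge1}X_\alpha v^\alpha,\qquad w^\alpha=v^\alpha-U^\alpha,$$
where $U^0$ is the lift of $(\mathcal P_1u-\sum X_\alpha\psi^\alpha,\ \mathcal P_2u)$. Put $F^0=\mathcal DU^0-\Theta$. By (2.4) and the choice of $\mathcal P_i$, this is a bounded affine function in each $D_i$. So (2.5) and (2.6) also hold for $\alpha=0$. Each $w^\alpha$ solves with source $F^\alpha$ in $Q_R$.

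**Proposition 2.1.** *Let $v$ be a solution in $Q_s$, and $\ell_0\le r\le s\le R$. Then*
$$\|v\|_{Q_r}\lesssim(r/s)^{(d-2)/2}\|v\|_{Q_s}.$$
*If $d\ge4$, $s\le\ell_1$ and $\|v\|_{Q_s}^2\lesssim ks^{d-2}$, then there are $a,b\in\mathbb R^d$ with $b_d=0$, $|b|\lesssim1$ and*
$$\|v-a-U^b\|_{Q_r}^2\lesssim r^{d-3}(1+kr^2/s).\tag{2.7}$$

**Proposition 2.2.** *For $\ell_0\le r\le R$ and all $\alpha\ge0$,*
$$\|w^\alpha\|_{Q_r}+\|F^\alpha\|_{L^2(Q_r)}\lesssim N_\alpha(r)r^{(d-3)/2}.\tag{2.8}$$
*Moreover $|X'|+|X_d|\lesssim1/E_1$, $|X''|\lesssim1$, and*
$$N_0(r)+\sum_{\alpha\ne0,d}|X_\alpha|N_\alpha(r)\lesssim(r/\ell_0)^{1/4}/E_1.\tag{2.9}$$
*For $d\le4$, the term $|X_d|N_d(r)$ obeys the same bound. For $d\ge4$, $|X_d|\lesssim1/E_d$.*

For $|x|\le c$, let $B_x$ be the ball with center $x$ and radius $c(\delta(x')+|x_d|)$. It meets at most one inclusion. Let $\langle g\rangle_x$ be the root mean square of $g$ over $B_x$.

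**Proposition 2.3.** *There is a universal $c_1>0$ with the following properties.*

*(i) Suppose $\varrho(x')+|x_d|\ge c_1/k$, and put $r=\ell_0+|x|$. Let $U=\sum y_\alpha U^\alpha$, and let $w$ solve with source $\sum y_\alpha F^\alpha$ in $Q_{2r}$. If $\sum|y_\alpha|N_\alpha(r)\le N$ and $\|w\|_{Q_{2r}}\le Nr^{(d-3)/2}$, then $\langle\nabla(U+w)\rangle_x\lesssim N/r^2$. If $U=U^b$ with $|b|\lesssim1$, then also*
$$\langle\nabla(U+w)\rangle_x\lesssim r^{-2}+M+Nr^{-2}\big((kr)^{-1/2}+r\sqrt{m_0}\big).\tag{2.10}$$

*(ii) If $\varrho(x')+|x_d|\le c_1/k$, then $\langle\nabla u\rangle_x\lesssim k^2/E_1$. This also holds for bounded $k$, with $E_1$ read as $1$.*

**Proof of Theorems 1.1 and 1.2.** By (2.4) and Lemma 7.2, $|\nabla u|\lesssim1$ outside any fixed neighborhood of the origin. Inside, $|\nabla u(x)|\lesssim\langle\nabla u\rangle_x$. Proposition 2.3(ii) settles bounded $k$, and all points with $\varrho(x')+|x_d|\le c_1/k$. At the remaining points, (2.8), (2.9) and Proposition 2.3(i) give
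$$\langle\nabla(u-X_dv^d)\rangle_x\lesssim\ell_0^{-2}/E_1.$$
For $d\le4$ the same bound holds for $X_dv^d$, which finishes these cases.

For $d\ge5$ we claim that $\langle\nabla v^d\rangle_x\lesssim\ell_0^{-2}+M$. There are three ranges.

- If $r\ge c\ell_2$, then $N_d/r^2\lesssim m^{3/2}\le M$.
- If $c\ell_1\le r<c\ell_2$, then $m_0=m\lesssim kr$ and $N_d\simeq\sqrt m$. Now (2.10) gives the claim.
- If $r<c\ell_1$, then $\ell_1=m/k$ and $m_0=m$. In $Q_{\ell_1/2}$ we have $v^d=w^d$, with squared norm $O(k\ell_1^{d-2})$. Apply (2.7), and then (2.10) with $N^2\simeq1+kr^2/\ell_1$. This gives $r^{-2}+M+\sqrt{km/\ell_1}$, and $\sqrt{km/\ell_1}=k=M$.

Thus $|\nabla u|\lesssim\ell_0^{-2}+M/E_d$. If $M\ge\ell_0^{-2}$, then $m=M\ell_1\ge\ell_0^{-1}$, so $L_2\simeq L_0$. This gives the stated form for $d=5$. ∎

## 3. Decay of the energy

Let $v$ be a solution in $\Sigma$, and $p=\kappa_0\operatorname{div}v$. Cover the base of $\Sigma$ by balls of radius $\simeq\delta$ with bounded overlap. By Lemma 7.1(b), on the cell above each doubled ball, $p$ differs from its mean by $O(\|\nabla v\|_{L^2})$ in $L^2$. Gluing these means with a partition of unity gives a function $P(x')$ with
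$$\int_\Sigma|p-P|^2+\int\delta^3|\nabla P|^2\,dx'\lesssim\int_\Sigma|\nabla v|^2.\tag{3.1}$$
This estimate is local, with a slightly larger region on the right.

Put $\varsigma(r)=\Psi(r/\ell_0)(kr)^{-1/2}$ for $r<\ell_1$, and $\varsigma(r)=\Psi(r/\ell_1)(\ell_1/r)^{1/2}$ for $r\ge\ell_1$. Then $\sum_{r\ge\ell_0}\varsigma(r)\lesssim1$. Call $b\in\mathbb R^d$ *allowed* at scale $r$ if $r\ge\ell_1$ or $b_d=0$. For allowed $b$, let $W^b$ be the solution in $Q_r$ with boundary values $U^b$. By (2.1) and (2.6),
$$\|W^b-U^b\|_{Q_r}\lesssim\varsigma(r)|b|(kr^{d-2})^{1/2},\qquad\|a+U^b\|_{Q_r}^2\lesssim kr^{d-2}(|a|^2+|b|^2).\tag{3.2}$$

**Lemma 3.1.** *There are universal constants $\nu\in(0,1/8)$ and $A$ with the following property. Suppose $A\ell_0\le r\le1/A$, and that neither $r/\ell_1$ nor $r/\ell_2$ lies in $[1/A,A]$. For every solution $v$ in $Q_r$ there are $a\in\mathbb R^d$ and an allowed $b$ with*
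$$(kr^{d-2})^{1/2}(|a|+|b|)\lesssim\|v\|_{Q_r},\qquad\|v-a-U^b\|_{Q_{\nu r}}\le\nu^{d/2-1/4}\|v\|_{Q_r}.$$

**Proof.** Fix $\nu$, to be chosen below, and suppose that the statement fails along a sequence with $A\to\infty$. Then $r\to0$ and $kr\to\infty$. Along a subsequence one of the following holds:

- (S) $r\ll\ell_1$, so that $kr/\Lambda\to0$ and $kr^3\to0$;
- (C) $\ell_1\ll r\ll\ell_2$, so that $\Lambda/(kr)\to0$ and $\Lambda r^2\to0$;
- (I) $r\gg\ell_2$, so that $\Lambda r^2\to\infty$ and $kr^3\to\infty$.

Rescale $Q_r$ to $Q_1$, with variable $y$, and normalize $\|v\|_{Q_1}=1$. The slopes of the faces are now $O(r)$. The thickness $\delta$ satisfies $\delta/r\to\delta_0$, a positive definite quadratic form. Constants in Steps 1–3 may depend on the test functions.

**STEP 1. The pressure.** Let $p=\kappa\operatorname{div}v$ and $B^*=B'_{3/4}\setminus\{0\}$. Put $\bar p=\int P\chi_0$, where $\chi_0\in C_c^\infty(B^*)$ has integral one. By (3.1) and $\int_\Sigma p^2\le\kappa_0$, on compact sets $K\subset B^*$,
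$$|\bar p|\lesssim(\Lambda/r)^{1/2},\qquad\|P-\bar p\|_{L^2(K)}\lesssim\min\{r^{-3/2},(\Lambda/r)^{1/2}\}.\tag{3.3}$$
Take $\phi_1,\phi_2\in C_c^\infty(Q_{3/4}\setminus\{0\})$, and put $j=(\phi_1-\phi_2)_d(y',0)$. Let $\phi=\phi_i$ in $D_i$ and $\phi=\eta\phi_1+(1-\eta)\phi_2$ in $\Sigma$. In $\Sigma$ we have $|\nabla\phi|\lesssim1/r$ and $\operatorname{div}\phi=j/\delta+O(1)$. Testing with $\phi$ and using (3.1) and (3.3), we get
$$\int_D\big(2ke^\circ(v)+(p-\bar p)I\big):\nabla\phi+\int(P-\bar p)j\,dy'=O(r^{-1/2})=o(\sqrt k).\tag{3.4}$$
By Lemma 7.1(b), $p$ differs from its mean over $Q_1$ by $O(\sqrt k)$ in $L^2(Q_1)$. Taking $\phi_2=0$ and $j=\chi_0$ in (3.4) shows that this mean is $\bar p+O(\sqrt k)$. Consequently
$$\|p-\bar p\|_{L^2(Q_1)}\lesssim\sqrt k,\qquad|\bar p|\lesssim(k+\kappa_1)^{1/2},\qquad\int(P-\bar p)j=O(\sqrt k).\tag{3.5}$$

**STEP 2. The limit in the inclusions.** Along a subsequence, $(\sqrt k\,v,(p-\bar p)/\sqrt k)$ converges weakly in $H^1\times L^2$, on each side of the layer, to a pair $(\mathsf v,\pi)$. It satisfies $(1-\beta)\operatorname{div}\mathsf v-\beta\pi=\text{const}$, where $\beta=\lim k/(k+\kappa_1)$.

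In cases (C) and (I), the second term of (3.4) is $o(\sqrt k)$ by (3.3). The origin has zero capacity, so both tractions of $(\mathsf v,\pi)$ vanish on $y_d=0$.

The traces of $v$ are $O(k^{-1/2})$ in $L^2$, and $\|q_v\|_{L^2}\lesssim r^{3/2}$. So (2.2) gives, for $\chi\in C_c^\infty(B^*)$,
$$\int\chi[v_d]-\int q_v\cdot\nabla\chi=O\big((r/\Lambda)^{1/2}+rk^{-1/2}\big).\tag{3.6}$$
In case (S), multiplying by $\sqrt k$ yields $[\mathsf v_d]=0$. Then (3.4) with $j=0$ gives the sliding conditions of Lemma 7.2(ii). In all three cases, $|\mathsf v|+|\nabla\mathsf v|+|\pi|\le C$ in both halves of $Q_{1/2}$.

**STEP 3. The limit in the layer.** By (3.1), $r^{3/2}(P-\bar p)$ converges in $L^2_{loc}(B^*)$ to some $\Pi$, with $\int\delta_0^3|\nabla\Pi|^2\lesssim1$ and $\int\Pi\chi_0=0$. We claim that $|\Pi|\le C$ in $B'_{1/2}$. In case (S) we have $\Pi=0$ by (3.5), and in case (C) by (3.3).

In case (I), let $\mathsf b=\frac12(h_1-y_d)(y_d-h_2)$. Then $\int\mathsf b\,dy_d=\delta^3/12$ and $\int\partial_d\mathsf b\,\partial_dv'\,dy_d=q_v$. Test with $\phi=(\mathsf b\nabla\chi,0)\in H^1_0(\Sigma)$. For such a test function,
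$$\int2e^\circ(v):\nabla\phi=\int\nabla v:\nabla\phi+(1-2/d)\operatorname{div}v\operatorname{div}\phi,$$
and $|\nabla'\phi|\lesssim r^2$. Therefore
$$\int\big(q_v-\tfrac1{12}\delta^3\nabla P\big)\cdot\nabla\chi=O(r^{5/2}).$$
By (3.6), $\int q_v\cdot\nabla\chi=o(r^{3/2})$. Hence $\operatorname{div}(\delta_0^3\nabla\Pi)=0$ in $B^*$, and $|\Pi|\le C$ on $|y'|=1/2$. Hardy's inequality gives $\int|y'|^4\Pi^2<\infty$. We may therefore test with $(\pm\Pi-C)_+$, cut off near the origin, and the claim follows.

**STEP 4. Decay.** Suppose first that $\mathsf v^\pm(0)=0$. Let $\zeta$ be a cutoff between $Q_\nu$ and $Q_{2\nu}$ that is independent of $y_d$ for $|y_d|<\nu$. Put $Y^2=\int\zeta^2(\mu|\nabla v|^2+\kappa(\operatorname{div}v)^2)$. Testing with $\zeta^2v$ and applying Korn's inequality to $\zeta v$, we get
$$Y^2\lesssim\nu^{-2}\int_{Q_{2\nu}}\mu|v|^2+\Big|\int(p-\bar p)\,v\cdot\nabla\zeta^2\Big|+\Big|\bar p\int\zeta^2\operatorname{div}v\Big|.$$
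By Step 2, the first term and the part of the second term over $D$ are at most $C\nu^d+o(1)$.

In $\Sigma$ write $v=v^++(v-v^+)$. By (3.5), $v^+$ contributes at most $C_\nu\sqrt k\sqrt{r/k}=o(1)$. Since $\|\zeta(v-v^+)/\delta\|_{L^2(\Sigma)}\le Y$, Step 3 bounds the other contribution by
$$C\nu^{-1}Y\|\delta(p-\bar p)\|_{L^2(\Sigma\cap\{\nu<|y'|<2\nu\})}\le Y\big(C\nu^{(d+3)/2}+o(1)\big).$$
By (3.3) and (3.5), the last term is at most $Y|\bar p|\big(\int_{Q_{2\nu}}C(\kappa+\mu)^{-1}\big)^{1/2}\lesssim Y\nu^{d/2}$. Thus $\limsup\|v\|_{Q_\nu}^2\le C\nu^d$, with $C$ independent of $\nu$.

In general, take $a=k^{-1/2}\mathsf v^-(0)$ and $b=k^{-1/2}[\mathsf v](0)$. This $b$ is allowed by Step 2. Apply the preceding argument to the solution $v-a-W^b$. By (3.2), its limit is $\mathsf v-\mathsf v^\pm(0)$, and $\|W^b-U^b\|_{Q_1}\to0$. We reach a contradiction if $\nu$ was chosen small. ∎

**Proof of Proposition 2.1.** The radii excluded by Lemma 3.1 form at most four intervals whose endpoints have bounded ratio. Each costs a constant factor. So it suffices to consider radii $r_j=\nu^js$ within one interval of admissible radii. Start with $a_0=b_0=0$, and put
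$$H_j=(kr_j^{d-2})^{-1/2}\|v-a_j-U^{b_j}\|_{Q_{r_j}}.$$
Apply the lemma to $v-a_j-W^{b_j}$ in $Q_{r_j}$ to define $a_{j+1}$ and $b_{j+1}$. By (3.2),
$$H_{j+1}\le\nu^{3/4}H_j+C\varsigma(r_j)|b_j|,\qquad|a_{j+1}-a_j|+|b_{j+1}-b_j|\lesssim H_j+\varsigma(r_j)|b_j|.$$
Summing gives $|b_{n+1}|\lesssim H_0+\sum_{j\le n}\varsigma(r_j)|b_j|$. By Gronwall's inequality, $H_j+|a_j|+|b_j|\lesssim H_0$. Together with (3.2), this proves the first assertion.

If $d\geq4$ and $s\le\ell_1$, then $\varsigma(r)\le(kr)^{-1/2}$. The recursion gives $H_j\lesssim H_0\big((r_j/s)^{3/4}+(kr_j)^{-1/2}\big)$, which implies (2.7). ∎

## 4. Estimates of $w^\alpha$ and $X_\alpha$

We prove Proposition 2.2. For use in Section 6, we also allow $u\in H^1_0(\Omega)$ to solve with a source $F_*$ that vanishes in $Q_R$ and has $\|F_*\|_{L^2}\le1$. In that case $\theta=0$, and (2.4) still holds.

### 4.1. Coercivity and the proof of (2.8)

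Let $v$ satisfy (2.4), and put $z_i=v-\mathcal P_iv$. For $r\ge\ell_0$, let $\mathcal C_r=\{r<|x'|<2r,\ |x_d|<r\}$ and define $n_r$ by
$$n_r^2r^{d-3}=\int_{\Sigma\cap\mathcal C_r}\big(|\nabla v|^2+\kappa_0(\operatorname{div}v)^2\big)+k\sum_i\int_{D_i\cap\mathcal C_r}\big(|\nabla z_i|^2+|x|^{-2}|z_i|^2\big).$$
By Lemma 7.1(a) and Hardy's inequality, $\sum_rn_r^2r^{d-3}\lesssim1$.

On the annulus $r<|x'|<2r$, the root mean squares of $[v]$, of $q_v$ and of the traces of $z_i$ are $O(n_r)$, $O(r^2n_r)$ and $O(n_r(kr)^{-1/2})$, respectively. In particular $|X'(v)|\lesssim n_r+r$. Let $\chi$ be supported in this annulus, with $|\chi|+r|\nabla\chi|\lesssim r^{1-d}$. Then
$$\int\chi G_v=\int\chi\,(X_d+X''\cdot x'-X'\cdot\nabla\bar h)+O\big(r^2+n_r(kr)^{-1/2}\big),\tag{4.1}$$
$$\Big|\int\chi\operatorname{div}'q_v\Big|\lesssim rn_r,\qquad\Big|\int_\Sigma\chi\operatorname{div}v\Big|\lesssim\Lambda^{-1/2}n_r.\tag{4.2}$$
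For $r\ge\ell_1$ we have $\Lambda^{-1/2}+(kr)^{-1/2}\le2\ell_2$. Using (2.2) with even and odd $\chi$, we obtain
$$|X_d|+r|X''|\lesssim(r+\ell_2)(n_r+r).$$
Summing squares gives $\sum E_\alpha X_\alpha(v)^2\lesssim1$. We apply this to $u$ and, by homogeneity, to $v=\sum y_\alpha v^\alpha$:
$$\sum E_\alpha X_\alpha^2\lesssim1,\qquad\sum E_\alpha y_\alpha^2\lesssim\mathcal B\Big(\sum y_\alpha v^\alpha,\sum y_\alpha v^\alpha\Big).\tag{4.3}$$

By (2.1) and (2.6), $\|w^\alpha\|_{Q_R}^2\lesssim E_\alpha$ for $\alpha\geq1$. In $D$, the cutoffs also change $\psi^\alpha$ by a field of squared norm $O(E_\alpha)$. So (2.4) and (4.3) give $\|w^0\|_{Q_R}\lesssim1$.

Now split $F^\alpha$ into its parts on $Q_r$ and on the dyadic shells outside $Q_r$. Solve for each part in $H^1_0(Q_R)$, and apply Proposition 2.1 inside each shell. For $\alpha\ge1$ this gives
$$\|w^\alpha\|_{Q_r}\lesssim\sum_{s\ge r}(r/s)^{(d-2)/2}\|F^\alpha\|_{L^2(Q_s)}.$$
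For $\alpha=0$ there is an additional solution of bounded norm, which contributes $O(r^{(d-2)/2})$. Inserting (2.6) proves (2.8).

### 4.2. The constants when $d=3$

Put $a_{\alpha\alpha'}=\mathcal B(v^\alpha,v^{\alpha'})$ and $S=\mathcal Dv^0-\Theta+F_*$. Testing the equation of $u$ with $v^{\alpha'}$ gives
$$\sum_\alpha a_{\alpha\alpha'}X_\alpha=b_{\alpha'}:=-\int S\cdot\mathcal Dv^{\alpha'}.\tag{4.4}$$
Since $w^{\alpha'}\in H^1_0(Q_R)$, we may replace $\mathcal Dv^{\alpha'}$ by $F^{\alpha'}$ in both $a_{\alpha\alpha'}$ and $b_{\alpha'}$. By (2.6) and (2.8), in any dimension, the shell of radius $r$ contributes
$$O\big(N_\alpha(r)f_{\alpha'}(r)r^{d-3}\big)\text{ to }a_{\alpha\alpha'},\qquad O\big(N_0(r)f_{\alpha'}(r)r^{d-3}\big)\text{ to }b_{\alpha'}.\tag{4.5}$$
The exterior of $Q_R$ contributes $O(1)$.

Let $d=3$. Let $i$ be a sliding index and $j$ a tilting index. Then
$$|b_i|+|b_j|\lesssim1,\quad|b_d|\lesssim\frac{\sqrt m}{L_2},\quad|a_{jd}|\lesssim\sqrt m,\quad|a_{ji}|\lesssim L_2,\quad|a_{id}|\lesssim\sqrt{mL_{12}L_{02}}.$$
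The first three bounds follow by summing (4.5) and using $\ell_2^{1/2}\lesssim1/L_2$. For $a_{ji}$, use (4.5) in $Q_{\ell_2}$ and the Cauchy–Schwarz inequality outside. For $a_{id}$, do the opposite.

Put $\mathsf x=|X'|$, $\mathsf y=\sqrt m|X_d|$ and $\mathsf z=|X''|$. Multiply (4.4) by $X_{\alpha'}$, sum, and use (4.3):
$$L_0\mathsf x^2+L_{12}\mathsf y^2+L_2\mathsf z^2\lesssim\mathsf x+\mathsf y/L_2+\mathsf z.$$
Since $L_2\le L_0$, the left side is $O(1/L_2)$. Hence $\mathsf z\lesssim1/L_2$.

Next sum only over $\alpha'\le d$, and move the tilting terms to the right:
$$L_0\mathsf x^2+L_{12}\mathsf y^2\lesssim\mathsf x+\mathsf y/L_2.$$
Since $L_2L_{12}\ge L_1\gtrsim L_0$, the left side is $O(1/L_0)$. Hence $\mathsf x\lesssim1/L_0$.

Finally, the equation with $\alpha'=d$ gives $L_{12}\mathsf y\lesssim1/L_2+\mathsf x\sqrt{L_{12}L_{02}}$. Hence $\mathsf y\lesssim\sqrt{L_{01}}/L_0$.

All assertions of Proposition 2.2 for $d=3$ now follow from $\Psi(s)\lesssim s^{1/4}$, $L_0\le L_2L_{02}$ and $L_{01}\lesssim m$.

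### 4.3. The constants when $d\ge4$

By (4.3), all $X_\alpha$ are bounded, and (2.9) follows. It remains to prove $|X_d|\lesssim1/E_d$. Put $V=u-X_dv^d$ and $S'=\mathcal DV-\Theta+F_*$. By (4.3) and (4.4), it suffices to show
$$\Big|\int S'\cdot\mathcal DU^d\Big|\lesssim1.\tag{4.6}$$
The shell of radius $r$ contributes $O(r^{d-3}/(r+\ell_2))$. This proves (4.6) for $d\ge5$, and for $d=4$ if $\ell_2\geq R/100$. In the remaining case we use a cancellation.

Let $d=4$, $H=\nabla^2\delta(0)$ and $\omega=3\eta^2-2\eta^3$. The linear field $x'/3-Hx'/\operatorname{tr}H$ is divergence free. By cutting off its vector potential, we obtain a divergence-free field $\xi$ supported in $\ell_2<|x'|<R$. It equals this linear field for $2\ell_2<|x'|<R/2$, and $|\nabla^i\xi|\lesssim|x'|^{1-i}$.

The field $(\xi\,\partial_d\omega,-\xi\cdot\nabla'\omega)$ is divergence free and lies in $H^1_0(\Sigma\cap Q_R)$. Adding it to $U^d$ changes neither the integral in (4.6) nor the shell bounds. Call the sum $U^*$. For $4\ell_2\le r=|x'|\le R/2$, the definition of the lift gives
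$$\nabla U^*=-\frac{\partial_d^2\omega}{\operatorname{tr}H}\nabla\delta\otimes e_d+O\big(r^{-3}(r^\gamma+\ell_2/r)\big),\qquad\sqrt{\kappa_0}\,|\operatorname{div}U^*|\lesssim\ell_2r^{-4}.$$
On $\mathcal C_r$ the field $V$ has $n_r\lesssim1$. So the error terms contribute $\sum_{r\geq\ell_2}(r^\gamma+\ell_2/r)\lesssim1$, and the other radii contribute $O(1)$. With a radial cutoff $\zeta$ for this range, we are left with
$$\int_\Sigma\zeta\,\partial_d^2\omega\,\nabla\delta\cdot(\partial_dV'+\nabla'V_d).$$

Put $\Xi=\zeta\,\partial_d\omega\,\nabla\delta\in H^1_0(\Sigma)$. The part containing $\nabla'V_d$ equals $\int\operatorname{div}'\Xi\;\partial_dV_d$. It is $O(1)$, because $|\operatorname{div}'\Xi|\lesssim r^{-2}$.

With $\mathsf b$ as in Section 3, we have $\partial_d\omega=12\mathsf b/\delta^3$. So the other part equals
$$-6\int\zeta\nabla(\delta^{-2})\cdot q_V=6\int\zeta\delta^{-2}\operatorname{div}'q_V+O(1).$$
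Split $\zeta$ by a radial partition of unity, and apply (2.2), (4.1) and (4.2) to each piece. We have $X_d(V)=0$. The function $X''\cdot x'-X'\cdot\nabla\bar h$ is odd up to $O(r^{1+\gamma})$, and $\delta^{-2}$ is even up to a factor $1+O(r^\gamma)$. Hence the piece at radius $r$ is $O(r^\gamma+\ell_2/r)$. This proves (4.6) and Proposition 2.2. ∎

## 5. Pointwise estimates

### 5.1. A layer of nearly constant thickness

Let $Q_s(z')$ be the translate of $Q_s$ centered at $(z',0)$. Take $s_0\le c\varrho(z')$ such that $t=\delta(z')/s_0$ is small. Rescale $Q_{s_0}(z')$ to $Q_1$, preserving gradients. The faces become $y_d=tH_i(y')$, where each $H_i$ is $C^{2,\gamma}$-close to a bounded constant and $H_1(0)-H_2(0)=1$.

A source $F=(F_{(1)},F_{(2)})$ is *admissible of size* $(T,T_0)$ if the following hold.

- In each inclusion, $\|F\|_{C^{1,\gamma}}\le\sqrt t\,T$.
- In $\Sigma$, $F$ is cubic in $\eta$. Its coefficients have the form $g(y')+t\tilde g(y')$ with $\|g\|_{C^{1,\gamma}}+\|\tilde g\|_{C^\gamma}\le T$.
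- In $\Sigma$, $|F_{(1)}|+\Lambda^{-1/2}|F_{(2)}|\le T_0$.

Put $Jw=(\sqrt\mu\,w,\sqrt\mu\,\nabla w,\sqrt\kappa\operatorname{div}w)$ and $\mathfrak g(s)=(s/kt)^{1/2}+t\sqrt{m_0}/s$.

**Lemma 5.1.** *Suppose $w$ solves in $Q_1$ with such a source, and $\|Jw\|_{L^2(Q_1)}\le\sqrt t\,T$. Then*
$$\|Jw\|_{L^2(Q_s)}^2\lesssim T^2ts^{d-1}\qquad(Ct\le s\le c),\tag{5.1}$$
$$t^{-d}\int_{\Sigma\cap Q_{Ct}}|\nabla w|^2\lesssim\big(T_0+T\mathfrak g(1)\big)^2.\tag{5.2}$$

**Proof.** In Steps 1 and 2 we assume that the $H_i$ are quadratic polynomials, and that $F$ is affine in each inclusion and has affine coefficients in $\Sigma$. Then $w$ is piecewise smooth.

**STEP 1. Tangential derivatives.** The fields $Z_j=\partial_j+(\partial_jh_2+\eta\,\partial_j\delta)\partial_d$, $j<d$, are uniformly smooth in $Q_1$ and tangent to both faces. They are coordinate fields for $(y',t\eta)$. Write $Z^n$ for any product of $n$ of them.

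For $\mathcal Z=\zeta Z_j$ with $\zeta\in C_c^\infty(Q_1)$, put
$$\mathcal L\phi=\mathcal Z\cdot\nabla\phi-\phi\cdot\nabla\mathcal Z+\phi\operatorname{div}\mathcal Z.$$
This field is continuous across the faces if $\phi$ is. The key identity is
$$\operatorname{div}\mathcal L\phi=\mathcal Z\cdot\nabla\operatorname{div}\phi+\operatorname{div}\mathcal Z\operatorname{div}\phi.$$
It shows that $J\mathcal L\phi-\mathcal ZJ\phi$ is a linear expression in $J\phi$, with smooth coefficients independent of the moduli.

Let $S=\mathcal Dw+F$. Insert $\mathcal L\phi$ in $\int S\cdot\mathcal D\phi=0$ and integrate by parts in each phase. Repeating this $n$ times gives
$$\Big|\int(\mathcal Z_1\cdots\mathcal Z_nS)\cdot\mathcal D\phi\Big|\le C_n\sum_{i<n}\|Z^iS\|_{L^2(\operatorname{supp}\zeta)}\|J\phi\|_{L^2}.$$
Take $\phi=\mathcal L_1\cdots\mathcal L_nw\in H^1_0(Q_1)$ and use Korn's inequality. By induction, $\|Z^nJw\|_{L^2(Q_{3/4})}\le C_n\sqrt t\,T$. Sobolev embedding in $y'$ then gives, in $Q_{1/2}$,
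$$\sup_{y'}\int|Z^nJw|^2\,dy_d\le C_ntT^2.\tag{5.3}$$
This proves (5.1).

**STEP 2. The gradient in the layer.** Let $\langle\cdot\rangle$ denote the root mean square on a vertical segment of $\Sigma$. By (5.3), $\langle Z^n\nabla w\rangle\lesssim T$, and $|w|+|Zw|\lesssim\sqrt{t/k}\,T$ on the faces. Hence $\langle\nabla'w\rangle\lesssim(t+\sqrt{t/k})T$.

The stress $\sigma=\sigma^\circ+pI$, with $\sigma^\circ=\sqrt{2\mu}\,S_{(1)}$ and $p=\sqrt\kappa\,S_{(2)}$, is divergence free. With $\mathbf n=\delta\nabla\eta$, this reads
$$\partial_d(\sigma\mathbf n)=-\sum_{j<d}(Z_j+\partial_j\delta/\delta)\,\sigma e_j.\tag{5.4}$$
In $\Sigma$ we have $\mathbf n=(O(t),1)$. We claim that, after a constant is subtracted from $p$,
$$\langle p\rangle+\langle Zp\rangle\lesssim P_1:=T\min\{\sqrt\Lambda,\ 1+\sqrt{kt}\}.$$
The first bound follows from (5.3). For the second, $\nabla p=-\operatorname{div}\sigma^\circ$ and Lemma 7.1(b) give, inductively, $\|Z^np\|_{L^2}\le C_n\sqrt{kt}\,T$. By (5.4) and Sobolev embedding, $|\sigma\mathbf n|+|Z(\sigma\mathbf n)|\lesssim\sqrt{kt}\,T$ pointwise. Now use $p=(\sigma\mathbf n)_d-(\sigma^\circ\mathbf n)_d$.

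By (5.4), $\sigma\mathbf n$ oscillates by $O(tP_1)$ on each segment. Put $\mathcal E=T_0+tP_1+T(kt)^{-1/2}$. In the sense of $\langle\cdot\rangle$,
$$(\sigma\mathbf n)'=\partial_dw'+O(\mathcal E),\qquad(\sigma\mathbf n)_d=\Lambda\,\partial_dw_d+\text{const}+O(\Lambda\mathcal E).$$
Thus $\partial_dw$ is within $O(\mathcal E)$ of its mean on the segment. That mean is $[w]/\delta=O(T(kt)^{-1/2})$. So $\langle\nabla w\rangle\lesssim\min\{T,\mathcal E\}$. Since $\min\{1,(kt^3)^{1/2}\}\le k^{1/3}t$, this proves (5.2).

**STEP 3. The general case.** Replace the $H_i$ by their quadratic Taylor polynomials. Replace $F$ in the inclusions, and each $g$, by its affine Taylor polynomial, and each $\tilde g$ by $\tilde g(0)$. We call this the model problem.

Let $\Phi$ be the map, affine on vertical lines, that takes the model layer onto the true one. On $Q_s$ with $s\ge Ct$,
$$|\nabla\Phi-I|+|\nabla^2\Phi|\lesssim s^{1+\gamma}.$$
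The Piola transform $\tilde w=(\det\nabla\Phi)(\nabla\Phi)^{-1}w\circ\Phi$ satisfies $\operatorname{div}\tilde w=(\det\nabla\Phi)(\operatorname{div}w)\circ\Phi$. Hence $|J\tilde w-(Jw)\circ\Phi|\lesssim s^{1+\gamma}|J\tilde w|$, and the same holds for test functions.

Let $s_j=2^{-j}c$ and $Y_j=(ts_j^{d-1})^{-1/2}\|J\tilde w\|_{L^2(Q_{s_j})}$. Let $w_j$ solve the model problem in $Q_{s_j}$ with boundary values $\tilde w$. By Korn's inequality,
$$\|J(\tilde w-w_j)\|_{L^2}+s_j^{-1}\|\sqrt\mu\,(\tilde w-w_j)\|_{L^2}\lesssim s_j^{1+\gamma}(Y_j+T)(ts_j^{d-1})^{1/2}.$$
On $Q_{s_n}$ write
$$\tilde w=w_0+\sum_{j<n}(w_{j+1}-w_j)+(\tilde w-w_n).$$
Each difference $w_{j+1}-w_j$ solves the model problem without source. Step 1, rescaled, gives $Y_n\lesssim T+\sum_{j\le n}s_j^{1+\gamma}(Y_j+T)$. So $Y_n\lesssim T$ by Gronwall's inequality, which is (5.1).

Finally take $s_n\simeq t$. By Step 2, rescaled, the $j$th difference contributes $O(Ts_j^{1+\gamma}\mathfrak g(s_j))$ to the root mean square in (5.2). The sum of these terms is $O(T\mathfrak g(1))$. The last term and the change of variables contribute $O(tT)$. ∎

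**Proof of Proposition 2.3(i).** Here $\varrho(x')+|x_d|\simeq r$, and $f_\alpha(r)\lesssim N_\alpha(r)$ whenever $U^\alpha\not\equiv0$ in $Q_{2r}$. The required bounds for $\nabla U$ follow from (2.5) and the definition of the cutoffs.

If $|x_d|\ge c\varrho(x')$, then $B_x\subset D$ and $\langle\nabla w\rangle_x\lesssim N(kr^3)^{-1/2}$, which suffices.

Otherwise apply Lemma 5.1 with $z'=x'$ and $s_0=c\varrho(x')$, so that $t\simeq r$. By (2.3), the source is admissible with $T\simeq N/r^2$. If $U=U^b$, we may take $T_0\lesssim r^{-2}+M$. Estimate (5.1) gives $\langle\nabla w\rangle_x\lesssim T$. It also bounds the contribution of $B_x\cap D$ by $CT/\sqrt k$. Together with (5.2), this gives (2.10). ∎

### 5.2. Scales below $1/k$

**Proof of Proposition 2.3(ii).** Write $\delta=\delta(x')$, $\widehat Q_s=Q_s(x')$ and $\pi=p/k$. Consider dyadic $s$ in the interval
$$I=[Ak\delta,\ s_*],\qquad s_*=1/(Ak).$$
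Here $A$ is a large universal constant, and $c_1$ is chosen afterwards. In $\widehat Q_s$ the layer has relative thickness $O(t(s))$, where $t(s)=\delta/s+s$. Note that $\sum_{s\in I}\sqrt{kt(s)}\lesssim A^{-1/2}$. Put
$$Y(s)^2=s^{-d}\int_{\widehat Q_s}\Big(\frac\mu k|\nabla u|^2+\frac\kappa k(\operatorname{div}u-\theta1_D)^2+\pi^2\Big),$$
$$n(s)=\inf_{a\in\mathbb R^d}s^{-d-1}\|u-a\|_{L^1(\widehat Q_s)}+\Big|\int\pi\chi_s\Big|,$$
where $\chi_s$ is a standard bump of integral one supported in $\widehat Q_{s/2}$. Clearly $n(s)\lesssim Y(s)$.

**STEP 1. A Caccioppoli inequality.** We claim that, for large $A$,
$$Y(s/2)\le\tfrac12Y(s)+C(1+n(s)).\tag{5.5}$$
Rescale to $s=1$ and test with $\zeta^2(u-a)$. The stress has $L^2$ norm $O(kY(1))$. So Korn's inequality and Lemma 7.1(b) give
$$Y(1/2)^2\lesssim Y(1)\big(1+\|u-a\|_{L^2}\big)+\|u-a\|_{L^2}^2+n(1)^2.$$
Use Ehrling's inequality in each inclusion, and integrate vertically in the layer. For any $\nu>0$ and the optimal $a$, this gives $\|u-a\|_{L^2}\le(\nu+C\sqrt t)Y(1)+C_\nu n(1)$. Now (5.5) follows.

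**STEP 2. The layer as a small source.** With $\beta=k/(k+\kappa_1)$, we have
$$\operatorname{div}(2e^\circ(u)+\pi I)=\operatorname{div}f,\qquad(1-\beta)(\operatorname{div}u-\theta)-\beta\pi=g.$$
Here $f$ and $g$ are supported in $\Sigma$, and $|f|+|g|\lesssim1+|\nabla u|+|\pi|$. Hence
$$s^{-d}\int_{\widehat Q_s}(|f|+|g|)\lesssim e(s):=\sqrt{kt(s)}\,(1+Y(s)).$$
This system has constant coefficients and is elliptic uniformly for $\beta\in[0,1]$. Its kernels for $u$ and $\pi$ are homogeneous of degrees $1-d$ and $-d$, and smooth away from the origin.

Split $(f,g)$ into its parts on $\widehat Q_{4s}$ and on the dyadic shells of radius $s'\le s_*$ outside it. The potential of the part at radius $s'$ contributes $O(e(s'))$ to both $n(s)$ and $n(s_*)$. After these potentials are subtracted, the remainder has no source in $\widehat Q_{s_*}$ and obeys interior estimates. Therefore
$$n(s)\lesssim1+Y(s_*)+\sum_{s\le s'\le s_*}e(s').$$
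Combine this with (5.5) and take $A$ large. We obtain $\max_IY\lesssim1+Y(s_*)$.

**STEP 3. The value at $s_*$.** We claim that $Y(s_*)\lesssim k/E_1$. For bounded $k$ this follows from (2.4), Lemma 7.1(b) and $\int p/\kappa=0$.

For large $k$ we have $\ell_0=1/k$, and $N_d(r)\le\sqrt{kr}$. So Proposition 2.2 gives
$$\|\mathcal Du-\Theta\|_{L^2(Q_r)}\lesssim(kr^{d-2})^{1/2}/E_1\qquad(r\ge\ell_0).$$
It also bounds the first two terms of $Y(s_*)$ as required. By Lemma 7.1(b), the root mean square oscillation of $\pi$ on $Q_r$ is $O(1/(rE_1))$. The mean of $\pi$ over $\Omega$ is $O(1)$, because $\int p/\kappa=0$. Summing over $r\ge1/k$ proves the claim.

**STEP 4. Conclusion.** Let $s_0\simeq Ak\delta$ be the smallest dyadic radius in $I$. If $|x_d|\ge cs_0$, then $B_x\subset D$, and $\langle\nabla u\rangle_x\lesssim\max_IY$.

Otherwise put
$$\overline U=\theta\Big(\frac xd-e_d\int_{-\infty}^{x_d}1_\Sigma\Big).$$
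This field has bounded gradient and divergence $\theta1_D$. For a suitable constant $a$, the field $u-\overline U-a$ satisfies the hypotheses of Lemma 5.1 in $\widehat Q_{s_0}$. Its source is $(\sqrt{2\mu}\,e^\circ(\overline U),0)$, and we have $t\simeq1/(Ak)$ and $T\lesssim k(1+Y(s_0))$. Now (5.1) gives $\langle\nabla u\rangle_x\lesssim k^2/E_1$. ∎

## 6. The proofs of Theorem 1.3 and Proposition 1.4

### 6.1. Optimality

**Lemma 6.1.** *Let $(\mathcal X,E)=(X_1+\xi X_d,E_1)$ with $|\xi|\lesssim1$, or let $d\geq5$ and $(\mathcal X,E)=(X_d,E_d)$. If $\tau$ is small, there is $\varphi$ with $\|\varphi\|_{C^2}=1$ and $|\mathcal X(u)|\gtrsim1/E$.*

**Proof.** Suppose that $E\sup_\varphi|\mathcal X(u)|\to0$ along a sequence with $\tau\to0$. Define $\Gamma\in H^1_0(\Omega)$ by $\mathcal B(\Gamma,\phi)=E\mathcal X(\phi)$ for all $\phi\in H^1_0(\Omega)$. Testing with $U^1$ or $U^d$ gives $\mathcal B(\Gamma,\Gamma)\gtrsim E$. That is, $\mathcal X(\Gamma)\gtrsim1$.

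Let $u_*$ solve with a source $F_*$ as in Section 4. Then $|\int F_*\cdot\mathcal D\Gamma|=E|\mathcal X(u_*)|\lesssim1$ by Proposition 2.2. Hence $\|\mathcal D\Gamma\|_{L^2(\Omega\setminus Q_R)}\lesssim1$. Extend $\Gamma$ by zero. By Lemma 7.1(a), it is bounded in $H^1(\mathbb R^d\setminus\overline{Q_R})$.

Pass to a subsequence along which the domains converge, $\kappa_0$ converges in $[0,\infty]$, and $\Gamma\rightharpoonup\Gamma_\infty$. The limit $K$ of $\overline{D\cup Q_R}$ is star-shaped, so its complement is connected.

For $\phi\in C_c^\infty(\mathbb R^d\setminus K)$, let $u$ solve (1.1) with boundary values $\phi$. Then
$$\mathcal B(\Gamma,\phi)=-\mathcal B(\Gamma,u-\phi)=-E\mathcal X(u)\to0.$$
So $\Gamma_\infty$ solves a Lamé or Stokes system in $\mathbb R^d\setminus K$. It is therefore analytic there. Since it has compact support, it vanishes there.

As $k\to\infty$, the field $\Gamma_\infty$ belongs to $\mathcal K$ on each limiting set $D_i\setminus\overline{Q_R}$. It vanishes on an open part of $\partial D_i$. On that part its gradient has the form $a\otimes n$, and $e^\circ(\Gamma_\infty)=0$ forces $a=0$. The gradient is affine and the surface is strictly convex, so $\Gamma_\infty=0$. Hence $\mathcal X(\Gamma)\to0$, a contradiction. ∎

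**Proof of Theorem 1.3.** If $\tau\ge c$, the rates are bounded, and $\varphi=x$ suffices. Let $\tau$ be small, and let $A$ be a large constant.

Take $r=A\ell_0$, and let $\mathcal J(v)$ be the mean of the jump $[v_1]$ over $r<|x'|<2r$. By (2.8) and the trace inequality, $\xi=\mathcal J(v^d)$ satisfies $|\xi|\lesssim1+N_d(r)(kr)^{-1/2}\lesssim1$, uniformly in $A$. In the same way, (2.9) gives
$$\mathcal J(u)=X_1+\xi X_d+O\big(r+A^{-1/4}/E_1\big).$$
Choose $\varphi$ by Lemma 6.1, with $A$ large and then $\tau$ small. Since $|\mathcal J(u)|\lesssim r^2\|\nabla u\|_\infty$, we get $\|\nabla u\|_\infty\gtrsim\ell_0^{-2}/E_1$.

It remains to treat $d\ge5$ with $M\ge\ell_0^{-2}$. Then $\ell_2\le\ell_0^{1/2}$ and $\kappa_0\gtrsim m$. Take $r=A\ell_1$. Choose $\chi$ as in (4.1), with $\int\chi=1$ and $\int\chi\delta=0$. Since $n_r\lesssim1+\sqrt m|X_d|$, formula (4.1) gives
$$\int\chi G_u=X_d+O\big(A\ell_2+A^{-1/2}|X_d|\big).$$
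On this annulus $|q_u|\lesssim r^4\|\nabla u\|_\infty$. By (3.1), the root mean square oscillation of $p$ in the layer above it is $O(\|\nabla u\|_\infty/r)$. Since $\int\chi\delta=0$, the identity (2.2) yields
$$\Big|\int\chi G_u\Big|\lesssim(r^3+r/\kappa_0)\|\nabla u\|_\infty\lesssim A^3M^{-1}\|\nabla u\|_\infty.$$
Choose $\varphi$ with $|X_d|\gtrsim1/E_d$. We obtain $\|\nabla u\|_\infty\gtrsim M/E_d$. ∎

### 6.2. Soft inclusions

**Proof of Proposition 1.4.** Let $\mathcal A$ be the supremum, and assume that it is finite. Put $\mathfrak a(v,\phi)=\int_{\widetilde\Omega}e(v):e(\phi)$. Fix $\epsilon$ and $\varphi$, and let $\mu_1\to0$ and $\lambda_1\to\infty$. By Lemma 7.1(b), the pressure in each inclusion tends to a constant along a subsequence. The limit $u$ satisfies $|\nabla u|\le\mathcal A$ and, for some constants $p_1,p_2$,
$$\int_{\partial D_i}u\cdot n=0,\qquad\mathfrak a(u,\phi)=\sum_ip_i\int_{\partial D_i}\phi\cdot n\quad\text{for }\phi\in H^1_0(\Omega).$$

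In the layer take $\phi=(-x_3\nabla g,g)$, where $g=g_0(x'/\sqrt\epsilon)$ and $g_0\in C_c^\infty(\mathbb R^2)$ has integral one. The right side is $(p_2-p_1)\epsilon(1+O(\epsilon))$. The only nonzero block of $e(\phi)$ is $\partial_3(\mathsf b\nabla^2g)$, with $\mathsf b$ as in Section 3. So
$$\mathfrak a(u,\phi)=\int\partial_3u'\cdot\operatorname{div}'(\mathsf b\nabla^2g)=O(\mathcal A\epsilon^{5/2}).$$
Hence $|p_1-p_2|\lesssim\mathcal A\epsilon^{3/2}$.

Put $l(\phi)=\int_{\partial D_1}\phi\cdot n-\int_{\partial D_2}\phi\cdot n$. Let $v$ vanish on $\partial\Omega$ and satisfy $\mathfrak a(v,\phi)=l(\phi)$ for all $\phi$ vanishing on $\partial\Omega$. To bound its energy, take a compactly supported $C^{1,1}$ function $\omega$ in $\Omega$ that equals $1$ in $D_1$, $-1$ in $D_2$ and $6\eta^2-4\eta^3-1$ in the layer. Choose it with bounded second derivatives elsewhere. With $\Phi=\omega(|x'|^2/4+x_3^2/2)$, define a symmetric matrix by
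$$\sigma_{ij}=\delta_{ij}\partial_3^2\Phi,\qquad\sigma_{i3}=-\partial_i\partial_3\Phi,\qquad\sigma_{33}=\Delta'\Phi\qquad(i,j\le2).$$
It is divergence free, equals $I$ in $D_1$ and $-I$ in $D_2$, and is $O(1/\delta)$ in the layer. Therefore $l(\phi)=-\int_{\widetilde\Omega}\sigma:e(\phi)$, and $\mathfrak a(v,v)\lesssim|\ln\epsilon|$.

Let $\mathbf t=e(v)n$ on $\partial\Omega$. By reciprocity and reflection symmetry,
$$\int_{\partial\Omega}\mathbf t\cdot\varphi=\mathfrak a(u,v)=\tfrac12(p_1-p_2)\,\mathfrak a(v,v).$$
Boundary regularity gives $\|\mathbf t\|_{C^2}\lesssim|\ln\epsilon|^{1/2}$. Taking $\varphi$ proportional to $\mathbf t$, we get
$$\|\mathbf t\|_{L^2}^2\lesssim\mathcal A\epsilon^{3/2}|\ln\epsilon|^{3/2}.$$

Extend $v$ by zero outside $\Omega$, and subtract the single layer potential of $\mathbf t$. The result solves the Lamé system across $\partial\Omega$, and is $O(\|\mathbf t\|_{L^2})$ near $5e_3$. By analyticity up to the boundary [21, §6.7], it extends holomorphically to a fixed complex neighborhood of the segment from $5e_3$ to the pole $(2+\epsilon/2)e_3$. It is $O(|\ln\epsilon|^{1/2})$ there.

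At the pole, $|e(v)n|=1$. The two-constants theorem therefore gives $1\lesssim\|\mathbf t\|_{L^2}^{\,c}|\ln\epsilon|^{1/2}$. Combined with the previous display, this proves the proposition. ∎

## 7. Appendix: Standard lemmas

**Lemma 7.1.** *Let $O\subset\mathbb R^d$, $d\ge3$, be a bounded Lipschitz domain.*

*(a) ([22], see also [9]) Let $B\subset O$ be a ball and $\mathcal P$ a bounded projection of $H^1(B)$ onto $\mathcal K$. Then $\|v-\mathcal Pv\|_{H^1(O)}\le C\|e^\circ(v)\|_{L^2(O)}$.*

*(b) (Bogovskii, Nečas; see [13, Chapter III]) Every $g\in L^2(O)$ with mean zero equals $\operatorname{div}\phi$ for some $\phi\in H^1_0(O)$ with $\|\nabla\phi\|_{L^2}\le C\|g\|_{L^2}$. Dually, $\|p-p_O\|_{L^2}\le C\|\nabla p\|_{H^{-1}}$, where $p_O$ is the mean of $p$.*

*The constants are uniform for domains of bounded diameter and uniform Lipschitz character, and in (a) for balls of fixed radius and projections of bounded norm.*

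**Lemma 7.2.** *(i) Suppose $v$ solves with source $-\Theta$ in a ball $B_s\subset\Omega$, $s\le c$, which meets at most one inclusion. Then*
$$\|\nabla v\|_{L^\infty(B_{s/2})}^2\lesssim s^{-d}\int_{B_s}|\nabla v|^2.$$
*The same holds at $\partial\Omega$, with the squared $C^2$ norm of the boundary values added on the right.*

*(ii) Let $\beta\in[0,1]$. Suppose that $(\mathsf v,\pi)\in H^1\times L^2$ satisfies weakly, in both halves of $Q_{3/4}$,*
$$\operatorname{div}(2e^\circ(\mathsf v)+\pi I)=0,\qquad(1-\beta)\operatorname{div}\mathsf v-\beta\pi=\text{const}.\tag{7.1}$$
*On $y_d=0$, suppose that both tractions vanish. Alternatively, suppose that the tangential tractions vanish while $\mathsf v_d$ and the normal traction are continuous. Then $|\mathsf v|+|\nabla\mathsf v|+|\pi|\lesssim\|\mathsf v\|_{H^1}+\|\pi\|_{L^2}$ in both halves of $Q_{1/2}$.*

**Proof.** In (i), rescale, and assume that the ball is centered on the interface or lies in one phase. Subtract from $p=\kappa(\operatorname{div}v-\theta1_D)$ its mean on the matrix side, or on the ball if there is only one phase. Then put $\pi=p/\mu$. Lemma 7.1(b), on the matrix side and on the whole ball, gives $\|\pi\|_{L^2}\lesssim\|\nabla v\|_{L^2}$.

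In each phase, (7.1) holds with $\beta=\mu/(\mu+\kappa)$, and the constant is controlled by these norms. At the interface, $v$ is continuous, and the traction in (7.1) on the inclusion side is $1/k$ times that on the matrix side.

Thus all parameters in (i) and (ii) range over compact sets, with $1/k\in[0,1]$. The system (7.1) is elliptic in the sense of Douglis and Nirenberg for all of them.

To check the complementing condition, consider an exponentially decaying solution of the flat homogeneous problem. Since $\pi\operatorname{div}\bar{\mathsf v}\ge0$, the energy identity gives $e^\circ(\mathsf v)=0$. So $\mathsf v$ is a polynomial, whence $\mathsf v=0$ and $\pi=0$. When $1/k=0$, apply this argument first in the inclusion and then in the matrix.

The local $W^{2,q}\times W^{1,q}$ estimates of [1] therefore hold for $q>d$. Their constants are stable under small changes of the coefficients, and so are uniform by compactness. Weak solutions have this regularity by the usual difference quotient argument, as in [12]. Sobolev embedding completes the proof. ∎
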